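# A Short Proof of the Representation Theorem for Normal Default Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

Marek, Treur and Truszczyński described, in terms of maximal consistent sets of formulas, the families of theories that arise as the extensions of a normal default theory. We give a short proof of their theorem directly from the definition of an extension. We collect all formulas that a default theory derives whenever they are consistent with the context, and verify one closure property of this collection. The same method removes prerequisites from arbitrary default theories. We also show that a consistent objective part can always be eliminated from a normal default theory.

## 1 Introduction

This paper concerns the expressive power of normal defaults in Reiter's default logic [5]. A default theory determines a family of belief sets, its extensions, and one would like to know which families can be obtained in this way. For normal default theories the answer was given by Marek, Treur and Truszczyński [3, Corollary 5.2]. Apart from the inconsistent case, such a family is obtained by fixing two sets of formulas, $W$ and $\Psi$, and adding to $W$, in all possible ways, a maximal subset of $\Psi$ consistent with it. Representability under other semantics was later studied by Liberatore [2].

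For normal defaults without prerequisites, the connection with maximal consistent sets goes back to Poole [4]. The difficulty therefore lies in removing prerequisites while preserving normality. That they can be removed if normality is not required is credited in [3] also to Schaub and to Bonatti and Eiter [1].

The only earlier proof of the full characterization known to us is the one in [3]. It has three stages. First, a prerequisite-free default is attached to each formal derivation, or *quasi-proof*, and the old and new systems are shown to simulate each other. Second, since the new defaults need not be normal, they are translated again. The verification of this translation is left to the reader. Third, the extensions of the resulting theory are computed, using known facts on generating defaults and on the consistency of extensions.

Our proof uses a single translation, defined by the property we need it to have. We take *all* formulas that the given theory derives in every context with which they are consistent. One of the two required inclusions then holds by definition, and the other follows by forming one conjunction. The passage to maximal consistent sets is a substitution in a pair of equations. No quasi-proofs, intermediate default theory or generating defaults are needed, and no result about default logic is assumed. The whole proof consists of Theorems 4.1 and 4.2.

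Two of the devices are standard in other settings: saturating a system with all the rules valid in it, and matching the fixed points of $f\circ g$ with those of $g\circ f$. The idea of conjoining a consequent with formulas that support its prerequisite is already present in [3].

We also answer a question left open in [3], by showing that a normal default theory with a consistent objective part is equivalent to one whose objective part is empty. Throughout, references to the statements, proofs and questions of [3] are to its arXiv version.

## 2 Preliminaries

Let $\mathcal L$ be a propositional language with denumerably many atoms, and let $Cn$ denote classical consequence. A *theory* is a set $S\subseteq\mathcal L$ with $S=Cn(S)$. A formula $\varphi$ is *consistent with* a theory $S$ if $\neg\varphi\notin S$.

A *default* $d=\frac{\alpha\,:\,J}{\beta}$ consists of a prerequisite $p(d)=\alpha$, a finite set of justifications $j(d)=J$, and a consequent $c(d)=\beta$. It is *normal* if $J=\{\beta\}$. It is *prerequisite-free* if $\alpha$ is a tautology, in which case $\alpha$ is not written. It is *$S$-applicable* if each member of $J$ is consistent with $S$.

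A *default theory* $\Delta=(D,W)$ consists of a set $D$ of defaults and a set $W$ of formulas, its *objective part*. Both sets may be infinite. We call $\Delta$ normal, or prerequisite-free, if all its defaults are.

For a theory $S$, let $\Gamma_\Delta(S)$ be the least theory $U\supseteq W$ such that

$$p(d)\in U \ \text{ implies }\ c(d)\in U,\qquad\text{for every $S$-applicable } d\in D. \tag{1}$$

(In [3] this theory is written $Cn^{D_S}(W)$.) The *extensions* of $\Delta$ are the theories $S$ with $S=\Gamma_\Delta(S)$. They form the family $\mathit{ext}(\Delta)$, which $\Delta$ is said to *represent*. Two default theories are *equivalent* if they represent the same family.

If $\Delta$ is prerequisite-free, the definition reduces to

$$\Gamma_\Delta(S)=Cn\bigl(W\cup\{c(d): d\in D \text{ is $S$-applicable}\}\bigr). \tag{2}$$

For $\Psi\subseteq\mathcal L$, put

$$D^\Psi=\Bigl\{\frac{:\psi}{\psi} : \psi\in\Psi\Bigr\},\qquad \Psi_S=\{\psi\in\Psi:\psi\text{ is consistent with }S\}.$$

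By (2),

$$S\in \mathit{ext}(D^\Psi,W)\quad\text{if and only if}\quad S=Cn(W\cup\Psi_S). \tag{3}$$

Our arguments rest on the following notion.

**Definition 2.1** A prerequisite-free default $e$ is *sound* for $\Delta$ if $c(e)\in\Gamma_\Delta(T)$ for every theory $T$ such that $e$ is $T$-applicable. A formula $\psi$ is *sound* for $\Delta$ if $\frac{:\psi}{\psi}$ is sound, that is, if $\psi\in\Gamma_\Delta(T)$ for every theory $T$ with which $\psi$ is consistent.

Note that $T$ ranges over all theories, not only over extensions.

## 3 Arbitrary default theories

We first illustrate the method on the general part of [3, Theorem 3.1]. The later sections do not depend on this result.

**Theorem 3.1** *Let $\Delta=(D,W)$ be a default theory, and let $E$ be the set of all prerequisite-free defaults sound for $\Delta$. Then $\Delta$ is equivalent to $(E,W)$.*

Proof: Fix a theory $S$ and put $U=\Gamma_{(E,W)}(S)$. By (2) and soundness, $U\subseteq\Gamma_\Delta(S)$. To obtain equality, and with it the theorem, it suffices to check that $U$ satisfies (1).

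Let $d\in D$ be $S$-applicable, with $p(d)\in U$. By (2) and compactness, there are $S$-applicable $e_1,\dots,e_n\in E$, $n\ge0$, such that $W\cup\{c(e_1),\dots,c(e_n)\}\vdash p(d)$. Put

$$e=\frac{:\,j(e_1)\cup\dots\cup j(e_n)\cup j(d)}{c(d)}.$$

If $e$ is $T$-applicable, then $\Gamma_\Delta(T)$ contains every $c(e_i)$, hence $p(d)$, hence $c(d)$. Thus $e\in E$. Since $e$ is $S$-applicable, $c(d)\in U$. $\Box$

## 4 Normal default theories

For a normal default theory, the sound *normal* defaults already suffice. This gives the remaining part of [3, Theorem 3.1].

**Theorem 4.1** *Let $\Delta=(D,W)$ be a normal default theory, and let $\Psi$ be the set of all formulas sound for $\Delta$. Then $\Delta$ is equivalent to $(D^\Psi,W)$.*

Proof: Fix a theory $S$ and put $U=Cn(W\cup\Psi_S)$. By soundness, $U\subseteq\Gamma_\Delta(S)$. By (3), we must show that $S=\Gamma_\Delta(S)$ if and only if $S=U$. Either equality implies $U\subseteq S$. So it suffices to assume $U\subseteq S$ and check that $U$ satisfies (1), for then $U=\Gamma_\Delta(S)$.

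Let $\frac{\alpha:\beta}{\beta}\in D$, with $\alpha\in U$ and $\beta$ consistent with $S$. By compactness, there are $\psi_1,\dots,\psi_n\in\Psi_S$, $n\ge 0$, such that $W\cup\{\psi_1,\dots,\psi_n\}\vdash\alpha$. Put

$$\chi=\psi_1\wedge\dots\wedge\psi_n\wedge\beta .$$

If $\chi$ is consistent with a theory $T$, so is each of its conjuncts. Then $\Gamma_\Delta(T)$ contains every $\psi_i$, hence $\alpha$, hence $\beta$, hence $\chi$. Thus $\chi$ is sound. Moreover, $\chi$ is consistent with $S$, because $\beta$ is and every $\psi_i$ lies in $U\subseteq S$. Therefore $\chi\in\Psi_S$, and so $\beta\in U$. $\Box$

We can now prove the representation theorem [3, Corollary 5.2]. For $W,\Psi\subseteq\mathcal L$, write

$$\mathcal M(W,\Psi)=\{Cn(W\cup\Phi):\ \Phi\text{ is maximal among the subsets of $\Psi$ consistent with } W\}.$$

**Theorem 4.2** *A family $\mathcal T$ of theories is represented by some normal default theory if and only if $\mathcal T=\{\mathcal L\}$, or $\mathcal T=\mathcal M(W,\Psi)$ for some consistent $W\subseteq\mathcal L$ and some $\Psi\subseteq\mathcal L$. Moreover, $\mathit{ext}(D^\Psi,W)=\mathcal M(W,\Psi)$ whenever $W$ is consistent.*

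Proof: If $W$ is inconsistent, then $\Gamma_{(D,W)}$ has the constant value $\mathcal L$, so $(D,W)$ represents $\{\mathcal L\}$ for every $D$. In view of Theorem 4.1, only the last assertion remains to be proved. Let $W$ be consistent, and consider the equations

$$S=Cn(W\cup\Phi),\qquad \Phi=\Psi_S .$$

Eliminating $\Phi$ and using (3), we see that the theories $S$ occurring in solutions are exactly the extensions of $(D^\Psi,W)$. Eliminating $S$ instead, we see that they are exactly the theories $Cn(W\cup\Phi)$ with

$$\Phi=\{\psi\in\Psi:\ W\cup\Phi\cup\{\psi\}\text{ is consistent}\}. \tag{4}$$

Every maximal subset of $\Psi$ consistent with $W$ satisfies (4). Conversely, let $\Phi$ satisfy (4). If $W\cup\Phi$ were inconsistent, (4) would give $\Phi=\emptyset$, making $W$ inconsistent. So $\Phi$ is consistent with $W$, and by (4) it is maximal. $\Box$

This completes the proof of the characterization. We add two observations.

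First, the assumption $U\subseteq S$ in the proof of Theorem 4.1 is needed. Let $W=\emptyset$, $D=\{\frac{:p}{p},\frac{p:q}{q}\}$ and $S=Cn(\{\neg(p\wedge q)\})$. Then $q\in\Gamma_\Delta(S)$. However, each $\psi\in\Psi_S$ is consistent with $T=Cn(\{\neg p\})$ or with $T=Cn(\{\neg q\})$, and in both cases $\psi\in\Gamma_\Delta(T)\subseteq Cn(\{p\})$. Hence $q\notin U$. So the two operators may differ, although they have the same fixed points.

Second, the translation can be made effective, as it is in [3]. The proof of Theorem 4.1 applies to any set $\Psi$ of sound formulas that contains $\psi_1\wedge\dots\wedge\psi_n\wedge\beta$ whenever $\psi_1,\dots,\psi_n\in\Psi$, $\frac{\alpha:\beta}{\beta}\in D$ and $W\cup\{\psi_1,\dots,\psi_n\}\vdash\alpha$. This operation preserves soundness, so the least set closed under it will do. That set is recursively enumerable whenever $D$ and $W$ are, and it is essentially the set reached in [3] after both translations. Theorem 3.1 can be made effective in the same way.

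## 5 Eliminating the objective part

A finite consistent $W$ can be absorbed into the defaults by conjoining $\bigwedge W$ to each of them [3, Theorem 5.4]. For an infinite $W$ we use a different finite part of $W$ for each default.

**Theorem 5.1** *If $\Delta=(D,W)$ is normal and $W$ is consistent, then $\Delta$ is equivalent to $(D^\Theta,\emptyset)$ for some $\Theta\subseteq\mathcal L$.*

Proof: Enumerate the formulas sound for $\Delta$ as $\Psi=\{\psi_1,\psi_2,\dots\}$, and note that $W\subseteq\Psi$. By Theorems 4.1 and 4.2, it suffices to find $\Theta$ with $\mathcal M(\emptyset,\Theta)=\mathcal M(W,\Psi)$.

The set $\{\psi_1,\dots,\psi_n\}$ has finitely many subsets. By compactness, there is a finite conjunction $\omega_n$ of members of $W$ such that each of these subsets that is inconsistent with $W$ is already inconsistent with $\omega_n$. (The empty conjunction is $\top$.) Put

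$$\theta_n=\psi_n\wedge\omega_n,\qquad \Theta=\{\theta_1,\theta_2,\dots\}.$$

Since $W\vdash\theta_n\leftrightarrow\psi_n$ for every $n$, we have $\mathcal M(W,\Theta)=\mathcal M(W,\Psi)$.

We claim that every consistent $\Phi\subseteq\Theta$ is consistent with $W$. By compactness and the consistency of $W$, we may assume that $\Phi=\{\theta_i:i\in I\}$ with $I$ finite and nonempty. Let $n=\max I$. Then $\{\psi_i:i\in I\}$ is consistent with $\omega_n$, and hence with $W$. Since $W$ implies every $\omega_i$, the claim follows.

Thus the maximal consistent subsets of $\Theta$ are the same as its maximal subsets consistent with $W$. Each such subset $\Phi$ implies $W$. Indeed, a member of $W$ is $\psi_n$ for some $n$. Then $W\vdash\theta_n$, so $\theta_n\in\Phi$ by maximality, and $\Phi\vdash\psi_n$. Hence $\mathcal M(\emptyset,\Theta)=\mathcal M(W,\Theta)$. $\Box$

Together with Theorem 4.2, this removes the parameter $W$ from the characterization.

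**Corollary 5.2** *A family $\mathcal T\neq\{\mathcal L\}$ of theories is represented by some normal default theory if and only if $\mathcal T=\mathcal M(\emptyset,\Theta)$ for some $\Theta\subseteq\mathcal L$.* $\Box$

## 6 Conclusions

The representation theorem for normal default logic follows from one closure property: the conjunction of the consequent of a normal default with sound formulas that yield its prerequisite is again sound. Applied to sets of justifications, the same reasoning removes prerequisites from arbitrary default theories.

The proofs in Sections 3 and 4 use only the Boolean connectives and compactness, so they hold for languages of any cardinality. Countability is used only in Theorem 5.1. By Corollary 5.2, in a denumerable language the normal default theories with a consistent objective part represent exactly the families generated by the maximal consistent subsets of a single set of formulas.
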